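\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\renewcommand\d{\partial}
\newcommand\x{{\bm{x}}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\renewcommand\H{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\renewcommand\P{\mathcal{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\G{\mathrm{G}}
\newcommand\Tr{\mathrm{Tr}}

\begin{document}

\title{Second-order hydrodynamics with spacetime-dependent scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At first order in derivatives, a spacetime-dependent scattering length modifies the constitutive relations of a quantum gas only by shifting its expansion rate and needs no transport coefficient of its own.
Here we derive the complete second-order constitutive relations of the normal spin-balanced Fermi gas for an arbitrary scattering length $a(t,\x)$ and show that this property is lost.
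The trace identity, thermal equilibrium, and time reversal reduce 40 tensor structures to 25 free functions.
Exactly three of them are absent from the constitutive relations at constant scattering length: a static stiffness and two couplings between viscous stress and heat flow.
We construct the entropy current, find that none of the three enters the dissipation function at this order, and evaluate all three at high temperature.
Near unitarity, the theory also fixes the leading nonlinear correction to the bulk pressure, which differs from that of the relaxation equation used for hydrodynamic attractors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Optical control of Feshbach resonances allows the scattering length of an atomic gas to be shaped in both space and time~\cite{Clark,Arunkumar}.
Fujii and Nishida~\cite{FN} constructed the corresponding hydrodynamics at first order in derivatives, where $a(t,\x)$ acts by replacing the expansion rate with
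\begin{align}\label{eq:V}
V=\d_iv_i-3(\d_t+v_i\d_i)\ln|a| .
\end{align}
Later work has gone beyond first order for spatially uniform drives by means of relaxation equations and kinetic models~\cite{FujiiEnss,Mazeliauskas,Heller,ConstantKn}.
Systematic second-order theories, on the other hand, exist for fixed interactions, both at unitarity~\cite{Chao,Schaefer} and for general Galilean fluids~\cite{BBJ,Heyen}.
The closest analog with a varying coupling that we know is the relativistic fluid forced by a dilaton~\cite{Forced}.
These works leave open whether a fluid that is fully characterized at every constant $a$ is thereby characterized for $a(t,\x)$.

This paper answers that question at second order for the normal phase.
Section~\ref{sec:qft} derives an exact entropy balance and a reciprocal relation from the operator identities of Ref.~\cite{FN}.
Section~\ref{sec:hydro} uses them to obtain the constitutive relations, Eqs.~(\ref{eq:gibbs}), (\ref{eq:ward}), and (\ref{eq:remainder}), together with the entropy current.
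In Sec.~\ref{sec:new} we show that exactly three of their coefficients are new.
Consequences for experiments are drawn in Sec.~\ref{sec:conclusion}, and the new coefficients are evaluated microscopically in Appendix~\ref{sec:appendix}.
Our operator manipulations are formal in the way customary in field theory, and the existence of a derivative expansion is assumed, as specified in Sec.~\ref{sec:expansion}.

We work in three dimensions with $\hbar=k_B=1$ and sum over repeated indices.
Brackets $\langle ij\rangle$ select the symmetric traceless part, and we abbreviate
\begin{align}
\ell=\ln|a|,\quad D=\d_t+v_i\d_i,\quad \theta=\d_iv_i,\quad
\sigma_{ij}=\d_{\langle i}v_{j\rangle},\quad \omega_{ij}=\d_iv_j-\d_jv_i .
\end{align}

\section{Quantum field theory}\label{sec:qft}
\subsection{Continuity equations}
We consider fermions with equally populated spin components in an external gauge field $A_\mu$, with $F_{\mu\nu}=\d_\mu A_\nu-\d_\nu A_\mu$.
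The Hamiltonian is $\hat H=\int d\x\,(\hat\H-A_t\hat\M/m)$.
With $\hat p_i=-i\d_i-A_i$ and dimensional regularization, the local operators of Ref.~\cite{FN} are
\begin{subequations}\label{eq:operators}
\begin{gather}
\hat\M=m\hat\psi_\sigma^\dagger\hat\psi_\sigma,\qquad
\hat\P_i=\mathrm{Re}\,\hat\psi_\sigma^\dagger\hat p_i\hat\psi_\sigma,\qquad
\hat\Gamma\equiv\frac{\hat\C}{4\pi ma}
=\frac{2\pi a}{m}\hat\psi_\sigma^\dagger\hat\psi_\tau^\dagger\hat\psi_\tau\hat\psi_\sigma,\\
\hat\H=\frac{(\hat p_i\hat\psi_\sigma)^\dagger\hat p_i\hat\psi_\sigma}{2m}+\hat\Gamma,\qquad
\hat\Pi_{ij}=\frac{\mathrm{Re}\,(\hat p_i\hat\psi_\sigma)^\dagger\hat p_j\hat\psi_\sigma}{m}
+\delta_{ij}\biggl(\hat\Gamma-\frac{\nabla^2\hat\M}{4m^2}\biggr),\\
\hat\Q_i=\frac{\mathrm{Re}\,(\hat p_i\hat\psi_\sigma)^\dagger\hat p^2\hat\psi_\sigma}{2m^2}
+\frac{4\pi a}{m^2}\hat\psi_\sigma^\dagger\hat\P_i\hat\psi_\sigma,
\end{gather}
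\end{subequations}
where $\hat\C$ is the contact density and Re denotes the Hermitian part.
As shown there, they obey
\begin{subequations}\label{eq:identities}
\begin{gather}
\d_t\hat\M+\d_i\hat\P_i=0,\qquad
\d_t\hat\P_i+\d_j\hat\Pi_{ij}=\frac{F_{it}\hat\M+F_{ij}\hat\P_j}{m}-\hat\Gamma\d_i\ell,\\
\d_t\hat\H+\d_i\hat\Q_i=\frac{F_{it}\hat\P_i}{m}+\hat\Gamma\d_t\ell,\qquad
\hat\Pi_{ii}=2\hat\H+\hat\Gamma-\frac{3\nabla^2\hat\M}{4m^2}.
\end{gather}
\end{subequations}

Let $\rho=\langle\hat\M\rangle$, $\rho v_i=\langle\hat\P_i\rangle$, and $\Gamma=\langle\hat\Gamma\rangle$.
We define $e$, $P_{ij}$, and $q_i$ as the averages of $\hat\H$, $\hat\Pi_{ij}$, and $\hat\Q_i$ after the replacement $A_i\to A_i+mv_i$.
Expanding Eq.~(\ref{eq:operators}) in $v_i$ gives
\begin{align}
\langle\hat\H\rangle=e+\frac{\rho v^2}{2},\qquad
\langle\hat\Pi_{ij}\rangle=P_{ij}+\rho v_iv_j,\qquad
\langle\hat\Q_i\rangle=\langle\hat\H\rangle v_i+P_{ij}v_j+q_i+\frac{\theta\,\d_i\rho}{4m^2},
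\end{align}
where the last term arises because $\hat p_i$ does not commute with $v_i$.
The exact equations of motion are then
\begin{subequations}\label{eq:motion}
\begin{gather}
D\rho=-\rho\theta,\qquad
\rho Dv_i+\d_jP_{ij}=\frac{\rho}{m}(F_{it}+F_{ij}v_j)-\Gamma\d_i\ell,\\
De+e\theta+P_{ij}\d_iv_j+\d_i\biggl(q_i+\frac{\theta\,\d_i\rho}{4m^2}\biggr)=\Gamma D\ell,
\end{gather}
\end{subequations}
and they are supplemented by the trace identity
\begin{align}\label{eq:trace}
P_{ii}=2e+\Gamma-\frac{3\nabla^2\rho}{4m^2}.
\end{align}

\subsection{Comoving frames}\label{sec:frames}
Consider the change of coordinates $\x=\bm c(t)+\lambda(t)R(t)\x'$ and $dt=\lambda^2dt'$, with $R(t)$ a rotation, and let $\bm u=\d\x/\d t|_{\x'}$.
The field $\hat\psi'=\lambda^{3/2}\hat\psi$ acquires the extra term $-\{u_i,-i\d_i\}/2$ in its Hamiltonian.
Completing the square restores the original form with
\begin{align}\label{eq:map}
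a'=\frac a\lambda,\qquad
\bm A'=\lambda R^{\mathsf T}(\bm A+m\bm u),\qquad
A'_t=\lambda^2\Bigl(A_t+\bm u\cdot\bm A+\frac{mu^2}{2}\Bigr).
\end{align}
This is the familiar coordinate and conformal symmetry~\cite{SonWingate,Werner}, with $a$ transformed as in Ref.~\cite{FN}.
Because $\bm v'=\lambda R^{\mathsf T}(\bm v-\bm u)$, the combination $\bm A+m\bm v$ transforms homogeneously.
Hence $\rho$, $e$, $\Gamma$, $P_{ij}$, and $q_i$ are tensors of scaling weights 3, 5, 5, 5, and 6.
Likewise $V$, $\sigma_{ij}$, and
\begin{align}
\Omega_{ij}=\omega_{ij}+F_{ij}/m
\end{align}
are tensors of weight 2.
The covariant time derivative of a vector of weight $w$ is $\D O_i=DO_i+(w/3)\theta O_i+\omega_{ij}O_j/2$, and a general tensor has one rotation term per index.

\subsection{Entropy balance and reciprocity}\label{sec:balance}
We now apply the local Gibbs method~\cite{Sasa,Hayata,Hongo,Mabillard}.
To the actual state $\hat\varrho$ we associate
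\begin{align}
\hat\varrho_\G=e^{-\hat\Xi},\qquad
\hat\Xi=\Psi+\int d\x\,\beta\,(\hat\H-\tilde v_i\hat\P_i-\tilde\mu\hat\M),
\end{align}
where $\Psi$ normalizes $\hat\varrho_\G$ and the fields $\beta=1/T$, $\tilde v_i$, and $\tilde\mu$ are chosen to reproduce the actual mass, momentum, and energy densities.
Its entropy is $S=\Tr[\hat\varrho_\G\hat\Xi]=\Tr[\hat\varrho\,\hat\Xi]$.
We split the fluxes into their averages in $\hat\varrho_\G$ and remainders,
\begin{align}\label{eq:split}
P_{ij}=P^\G_{ij}+\pi_{ij}+\varpi\delta_{ij},\qquad
\Gamma=\Gamma^\G+3\varpi,\qquad q_i=q^\G_i+j_i,
\end{align}
with $\pi_{ii}=0$.
The same bulk pressure $\varpi$ appears twice because Eq.~(\ref{eq:trace}) holds in both states.

The matching conditions can be written as $\langle\hat\M\rangle=\rho$, $\langle\hat\P_i\rangle=0$, and $\langle\hat\H\rangle=e$, with the operators evaluated at $\bm A+m\bm v$.
By gauge invariance, $S$, $P^\G_{ij}$, $\Gamma^\G$, and $q^\G_i$ are therefore functionals of
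\begin{align}
\varphi^I=(\rho,e,\ell)\quad\text{and}\quad\Omega_{ij}
\end{align}
alone, as in current-density functional theory~\cite{Vignale}.
In particular, $\beta=\delta S/\delta e$.

Next we compute $\dot{\hat\Xi}=\d_t\hat\Xi+i[\hat H,\hat\Xi]$ from Eq.~(\ref{eq:identities}).
Integrating by parts and eliminating $\hat\Pi_{ii}$ with the trace identity, we find
\begin{align}\label{eq:Xidot}
\dot{\hat\Xi}=-\int d\x\,\beta\Bigl[\tilde\sigma_{ij}\hat\Pi_{ij}+\frac{\tilde V\hat\Gamma}{3}
+X_i(\hat\Q_i-\tilde v_j\hat\Pi_{ij})\Bigr]+\cdots,\qquad X_i\equiv\d_i\ln T.
\end{align}
Here $\tilde\sigma_{ij}$ and $\tilde V$ are formed from $\tilde v_i$, and the omitted terms are linear in $1$, $\hat\M$, $\hat\P_i$, and $\hat\H$.
Normalization implies $\Tr[\hat\varrho_\G\dot{\hat\Xi}]=0$, so that $\dot S=\Tr[(\hat\varrho-\hat\varrho_\G)\dot{\hat\Xi}]$.
The omitted terms drop out of this difference, leaving
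\begin{align}\label{eq:exact}
\dot S=-\int d\x\,\beta\,(\tilde\sigma_{ij}\pi_{ij}+\tilde V\varpi+X_i\tilde j_i),\qquad
\tilde j_i=j_i+(v_j-\tilde v_j)(\pi_{ij}+\varpi\delta_{ij}).
\end{align}
No derivative expansion has been made.
The modified strain rate of Ref.~\cite{FN} is thus the force conjugate to the contact at every order.
We refer to $\sigma_{ij}$, $V$, and $X_i$ as the forces.

Finally, we linearize about a Gibbs state $\hat\varrho_0$ with $A_i=0$ and arbitrary static $A_t(\x)$ and $a(\x)$, following Mori~\cite{Mori}.
Let $(\hat O,\hat O')=\int_0^1dz\,\Tr[\hat\varrho_0^{\,z}\hat O\hat\varrho_0^{1-z}\hat O']$, let $\mathsf Q$ project out $1$ and the three densities with respect to this product, and let $\mathcal L$ be the commutator with the unperturbed Hamiltonian.
Writing $\hat\varrho-\hat\varrho_\G=\int_0^1dz\,\hat\varrho_0^{\,z}\hat U\hat\varrho_0^{1-z}$, we have $\mathsf Q\hat U=\hat U$ and $(\d_t+i\mathcal L)\hat U=\dot{\hat\Xi}$.
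We apply $\mathsf Q$ and solve with $\hat U(0)=0$.
For $\hat J^n=(\hat\Pi_{\langle ij\rangle},\hat\Gamma/3,\hat\Q_i)$, the remainders $\Delta J^n=(\pi_{ij},\varpi,j_i)$ respond to $f_n=(\tilde\sigma_{ij},\tilde V,X_i)$ as
\begin{subequations}\label{eq:mori}
\begin{align}
\Delta J^n(t,\x)&=-\beta\int_0^tdt'\!\int d\x'\,\mathcal K^{nn'}(t-t';\x,\x')f_{n'}(t',\x'),\\
\mathcal K^{nn'}(t;\x,\x')&=\bigl(\mathsf Q\hat J^n(\x),e^{-i\mathsf Q\mathcal L\mathsf Qt}\mathsf Q\hat J^{n'}(\x')\bigr).
\end{align}
\end{subequations}
Time reversal leaves $\hat\varrho_0$ and $\mathsf Q$ invariant, and therefore
\begin{align}\label{eq:reciprocity}
\mathcal K^{nn'}(t;\x,\x')=\epsilon_n\epsilon_{n'}\mathcal K^{n'n}(t;\x',\x),\qquad \epsilon_n=(+,+,-).
\end{align}
It is essential below that this relation holds in an inhomogeneous background.

\section{Hydrodynamics at second order}\label{sec:hydro}
\subsection{Derivative expansion}\label{sec:expansion}
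We make the usual hypothesis of locality.
The entropy and the local Gibbs averages are assumed to admit expansions in spatial derivatives.
Once initial transients have decayed, the remainders are assumed to admit expansions in space and time derivatives, whose linear part is the moment expansion of Eq.~(\ref{eq:mori}).
All coefficients are smooth functions of $\varphi^I$, parity is unbroken, and $F_{\mu\nu}$ counts as one derivative.

At zeroth order, the entropy density $s_0(\varphi)$ and the pressure $p$ satisfy~\cite{FN}
\begin{align}
Tds_0=de-\mu d\rho-\Gamma_0d\ell,\qquad dp=\rho d\mu+s_0dT-\Gamma_0d\ell,\qquad 3p=2e+\Gamma_0.
\end{align}
With $\bar s=s_0/\rho$ and the generator of scalings $W^I=(3\rho,5e,-1)$, Eq.~(\ref{eq:motion}) and the curl of its momentum equation give
\begin{gather}
D\varphi^I=-\tfrac13\bigl[\theta W^I+V(\delta^I_\ell+\Gamma_0\delta^I_e)\bigr]+O(\d^2),\label{eq:ideal}\\
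D\Omega_{ij}+\Omega_{kj}\d_iv_k+\Omega_{ik}\d_jv_k=\d_iT\d_j\bar s-\d_jT\d_i\bar s+O(\d^3).\label{eq:vorticity}
\end{gather}
The variable $y(\varphi)=\ln(Ta^2)$, formed with the zeroth-order temperature, obeys $W^I\d_Iy=0$ with $\d_I=\d/\d\varphi^I$.
It follows that $Dy=-\chi V/3$, where
\begin{align}\label{eq:chi}
\chi\equiv\d_\ell y+\Gamma_0\d_ey=3\biggl(\frac{\d\ln T}{\d\ln\rho}\biggr)_{\bar s,a}.
\end{align}
The second form is obtained by considering a flow at constant $a$.
Taking the gradient of $D\ln T=Dy-2D\ell$, we obtain
\begin{align}\label{eq:DX}
\D X_i=\tfrac13\d_i[(2-\chi)V-2\theta]-\sigma_{ij}X_j+O(\d^3).
\end{align}

To list the independent structures, we choose $\bm c$, $R$, and $\lambda$ so that a given fluid element stays at the origin with $\omega_{ij}=\theta=0$.
The equations of motion eliminate $F_{it}$ and the time derivatives of $\rho$, $e$, and $\Omega_{ij}$.
The first-order data are then $V$, $\sigma_{ij}$, $\Omega_{ij}$, and the three gradients $\d_i\varphi^I$, which we may take to be $\d_i\rho$, $\d_i\ell$, and $X_i$.
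After trading $\d_i\theta$ for $\D X_i$ by Eq.~(\ref{eq:DX}), the second-order data are
\begin{align}\label{eq:list}
\text{13 scalars:}\quad&\D V,\ \nabla^2\varphi^I,\ V^2,\ \sigma_{ij}\sigma_{ij},\ \Omega_{ij}\Omega_{ij},\ \d_i\varphi^I\d_i\varphi^J;\notag\\
\text{13 vectors:}\quad&\D X_i,\ \d_iV,\ \d_j\sigma_{ij},\ \d_j\Omega_{ij},\ V\d_i\varphi^I,\ \sigma_{ij}\d_j\varphi^I,\ \Omega_{ij}\d_j\varphi^I;\\
\text{14 tensors:}\quad&\D\sigma_{ij},\ \d_{\langle i}\d_{j\rangle}\varphi^I,\ V\sigma_{ij},\ \sigma_{k\langle i}\sigma_{j\rangle k},\
\Omega_{k\langle i}\sigma_{j\rangle k},\ \Omega_{k\langle i}\Omega_{j\rangle k},\ \d_{\langle i}\varphi^I\d_{j\rangle}\varphi^J.\notag
\end{align}
Only 28 of these 40 remain independent when $a$ is constant.

\subsection{Local Gibbs part}\label{sec:gibbs}
Up to a total derivative, the most general entropy density through second order is
\begin{align}\label{eq:s}
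s=s_0-\tfrac12G_{IJ}\d_i\varphi^I\d_i\varphi^J-\tfrac14g\,\Omega_{ij}\Omega_{ij},
\end{align}
with symmetric $G_{IJ}$.
Gradient entropies of this kind are known from the theory of capillary fluids~\cite{Onuki}.
We denote the functional derivatives by $S_I=\d_Is+\d_i(G_{IJ}\d_i\varphi^J)$, so that $\beta=S_e$.
Varying $\bm v$ in Eq.~(\ref{eq:s}) shows that $\tilde v_i-v_i=O(\d^2)$, and the tildes on the forces can be dropped at our order.

We evaluate $Ds$ with $D\d_i\varphi^I=\d_iD\varphi^I-\d_iv_j\d_j\varphi^I$, Eq.~(\ref{eq:motion}), and Eq.~(\ref{eq:vorticity}).
The result is
\begin{align}\label{eq:local}
&\d_ts+\d_i\biggl(sv_i+\beta q_i+\frac{\beta\theta\,\d_i\rho}{4m^2}+G_{IJ}\d_i\varphi^ID\varphi^J\biggr)\notag\\
&\quad=(\Sigma_{ij}-\beta P_{ij})\d_iv_j+(\beta\Gamma+S_\ell)D\ell+(q_i+gT^2\Omega_{ij}\d_j\bar s)\d_i\beta+O(\d^4),
\end{align}
where
\begin{align}
\Sigma_{ij}=\biggl(s-\rho S_\rho-eS_e+\frac{\d_k\rho\,\d_k\beta}{4m^2}\biggr)\delta_{ij}
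+G_{IJ}\d_i\varphi^I\d_j\varphi^J+g\,\Omega_{ik}\Omega_{jk}.
\end{align}
If the state is exactly of the local Gibbs form at some instant, Eq.~(\ref{eq:exact}) gives $\dot S=0$ at that instant.
The integral of the right-hand side of Eq.~(\ref{eq:local}) thus vanishes when the local Gibbs averages are inserted.
These averages do not depend on $D\ell$ or $v_i$, which can be varied freely at fixed $\varphi^I$ and $\Omega_{ij}$ because $\d_ta$ and $A_i$ are arbitrary.
The three terms must therefore integrate to zero separately.

The second term gives $\Gamma^\G=-TS_\ell$.
The first requires $N_{ij}=\beta P^\G_{ij}-\Sigma_{ij}$ to be identically conserved.
Its zeroth-order part is then a constant, which vanishes by scaling, and no first-order part exists.
The general second-order form is
\begin{align}
N_{ij}=u_I\d_i\d_j\varphi^I+u_{IJ}\d_i\varphi^I\d_j\varphi^J+u\,\Omega_{ik}\Omega_{jk}
+\delta_{ij}(w_I\nabla^2\varphi^I+w_{IJ}\d_k\varphi^I\d_k\varphi^J+w\,\Omega_{kl}\Omega_{kl}).
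\end{align}
In $\d_jN_{ij}=0$, the coefficients of $\d_i\nabla^2\varphi^I$ and $\d_i\varphi^J\nabla^2\varphi^I$ give $u_I=-w_I$ and $u_{IJ}=-\d_Jw_I$.
Since $u_{IJ}$ is symmetric, $w_I=\d_Ih$ for some function $h(\varphi)$.
After $(\delta_{ij}\nabla^2-\d_i\d_j)h$ is subtracted, the coefficients of $\d_i\d_k\varphi^I\d_k\varphi^J$, $\Omega_{ik}\d_j\Omega_{jk}$, and $\Omega_{kl}\d_i\Omega_{kl}$ force the rest to vanish.

In the third term, time reversal makes $q_i^\G$ odd in $\Omega_{ij}$, so that $q^\G_i+gT^2\Omega_{ij}\d_j\bar s=\d_j(b\,\Omega_{ij})+b_I\Omega_{ij}\d_j\varphi^I$.
The curl drops out of the integral.
The rest integrates to zero for every closed $\Omega_{ij}$ only if $b_I(\d_j\varphi^I\d_i\beta-\d_i\varphi^I\d_j\beta)$ is identically conserved.
Taking $\beta$ as one of the three $\varphi^I$ and inspecting the second derivatives of the other two, we find that only a term proportional to $\Omega_{ij}X_j$ survives.
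It has the same form as a term of $j_i$ below, and we include it there.
Altogether,
\begin{align}\label{eq:gibbs}
\Gamma^\G=-TS_\ell,\qquad
P^\G_{ij}=T\bigl[\Sigma_{ij}+(\delta_{ij}\nabla^2-\d_i\d_j)h\bigr],\qquad
q^\G_i=-gT^2\Omega_{ij}\d_j\bar s+\d_j(b\,\Omega_{ij}).
\end{align}

It remains to impose the trace identity.
Because $s$ has weight 3, it satisfies
\begin{align}
3s=W^I\d_Is-G_{IJ}(\d_iW^I+\d_i\varphi^I)\d_i\varphi^J-g\,\Omega_{ij}\Omega_{ij},
\end{align}
which implies $\Sigma_{ii}-2\beta e+S_\ell=-\d_i(W^IG_{IJ}\d_i\varphi^J)+3\d_i\rho\,\d_i\beta/4m^2$.
Equation~(\ref{eq:trace}) then becomes the vanishing of a divergence for all $\varphi^I(\x)$, and we arrive at the Ward identity
\begin{align}\label{eq:ward}
G_{\ell J}=3\rho\,G_{\rho J}+5e\,G_{eJ}-2\d_Jh-\frac{3\beta}{4m^2}\delta_J^\rho .
\end{align}
Used for $J=\rho$, $e$, and $\ell$ in turn, it determines every $G_{\ell J}$.
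The local Gibbs part is thus specified by the six functions $G_{\rho\rho}$, $G_{\rho e}$, $G_{ee}$, $h$, $g$, and $b$.

\subsection{Constitutive relations}
The remainders vanish in any Gibbs state with static $A_t$, $A_i$, and $a$.
In such a state $X_i=0$ and $v_i=O(\d^2)$, while $\rho$, $\ell$, and $\Omega_{ij}$ are arbitrary.
Every structure built from these three fields alone is therefore absent from $\pi_{ij}$, $\varpi$, and $j_i$.
This is the standard hydrostatic constraint~\cite{Banerjee,Jensen}.
It removes $\d_i\rho$ and $\d_i\ell$ at first order and 15 structures of Eq.~(\ref{eq:list}), leaving 8 tensors, 7 scalars, and 10 vectors.

Twelve of these 25 are linear in the forces and connect $X_i$ with $\sigma_{ij}$ or $V$.
Their coefficients are moments of the kernel in Eq.~(\ref{eq:mori}).
The general terms of this type in $\beta\pi_{ij}$ and $\beta\varpi$ are $\alpha\,\d_{\langle i}X_{j\rangle}+Y_{\langle i}X_{j\rangle}$ and $\gamma\,\d_iX_i+Z_iX_i$, where
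\begin{align}\label{eq:YZ}
Y_i=\alpha_\rho\d_i\ln\rho+\alpha_a\d_i\ell,\qquad Z_i=\gamma_\rho\d_i\ln\rho+\gamma_a\d_i\ell .
\end{align}
According to Eq.~(\ref{eq:reciprocity}), the operators that produce $j_i$ from $\sigma_{ij}$ and $V$ are minus the transposes of these two.
This fixes the other six coefficients.
The constitutive relations are consequently
\begin{subequations}\label{eq:remainder}
\begin{align}
\pi_{ij}&=-2\eta\sigma_{ij}+T\bigl[\mathcal R_1\sigma_{ij}+\alpha\,\d_{\langle i}X_{j\rangle}+Y_{\langle i}X_{j\rangle}
+o_1\Omega_{k\langle i}\sigma_{j\rangle k}\notag\\
&\hspace{7em}+c_1\sigma_{k\langle i}\sigma_{j\rangle k}+c_2V\sigma_{ij}+c_3X_{\langle i}X_{j\rangle}\bigr],\\
\varpi&=-\zeta V+T\bigl[\mathcal R_2V+\gamma\,\d_iX_i+Z_iX_i+c_4V^2+c_5\sigma_{ij}\sigma_{ij}+c_6X_iX_i\bigr],\\
j_i&=-\kappa TX_i+T\bigl[\mathcal R_3X_i+\d_j(\alpha\sigma_{ij})-\sigma_{ij}Y_j+\d_i(\gamma V)-VZ_i\notag\\
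&\hspace{7em}+o_2\Omega_{ij}X_j+c_7VX_i+c_8\sigma_{ij}X_j\bigr],
\end{align}
\end{subequations}
up to $O(\d^3)$, with $\mathcal R_n=r_n\D+(\D r_n)/2$.
The term $\D r_n$ is proportional to $V$ by Eq.~(\ref{eq:ideal}) and merely fixes our definition of $c_2$, $c_4$, and $c_7$.
Besides the viscosities $\eta$ and $\zeta$ and the thermal conductivity $\kappa$, Eq.~(\ref{eq:remainder}) contains 19 functions: three $r_n$, two $o_n$, six cross coefficients, and eight $c_n$.
With those of Sec.~\ref{sec:gibbs}, there are 25 second-order functions in all.

\subsection{Entropy production}
We insert Eqs.~(\ref{eq:gibbs}) and (\ref{eq:remainder}) into Eq.~(\ref{eq:local}).
The terms with $h$, $b$, $\alpha$, and $\gamma$ are divergences.
Those with $Y_i$ and $Z_i$ cancel in pairs, and those with $o_n$ vanish by antisymmetry.
Each $\mathcal R_n$ contributes $\D O=\d_tO+\d_i(Ov_i)$ for a scalar $O$ of weight 3.
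We thus obtain $\d_ts'+\d_iJ_i=\Phi/T$ with
\begin{align}
s'&=s+\tfrac12(r_1\sigma_{ij}\sigma_{ij}+r_2V^2+r_3X_iX_i),\\
J_i&=s'v_i+\beta j_i+\alpha\sigma_{ij}X_j+\gamma VX_i-gT\Omega_{ij}\d_j\bar s
+G_{IJ}\d_i\varphi^ID\varphi^J+\frac{\beta\theta\,\d_i\rho}{4m^2}+\theta\,\d_ih-\d_jv_i\d_jh,
\end{align}
and the dissipation function
\begin{align}\label{eq:Phi}
\Phi&=2\eta\sigma_{ij}\sigma_{ij}+\zeta V^2+\kappa TX_iX_i
-T\bigl[c_1\sigma_{ij}\sigma_{jk}\sigma_{ki}+(c_2+c_5)V\sigma_{ij}\sigma_{ij}\notag\\
&\quad+(c_3+c_8)\sigma_{ij}X_iX_j+c_4V^3+(c_6+c_7)VX_iX_i\bigr]+O(\d^4).
\end{align}
The quadratic part is that of Ref.~\cite{FN}.
The correction is cubic in the forces and is dominated by the quadratic part for small gradients whenever $\eta,\zeta,\kappa>0$.
The second law therefore places no further condition on the 25 functions at this order.

\section{Coefficients specific to a varying scattering length}\label{sec:new}
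We can now ask how much of the theory is determined if the constitutive relations are known at every constant value of $a$, in arbitrary external fields.
The equation of state and the first-order coefficients are then known.
The second-order terms depend linearly on the 25 functions, and so we must find all changes of these functions that leave $P_{ij}$, $\Gamma$, and $q_i$ unaltered at constant $a$.

\subsection{Three invisible functions}
Two such changes are evident from Eq.~(\ref{eq:YZ}), because $\alpha_a$ and $\gamma_a$ multiply $\d_i\ell$.
The third is
\begin{align}\label{eq:deform}
\delta G_{IJ}=k\,\d_Iy\,\d_Jy,\qquad \delta r_3=k,\qquad \delta\gamma=\frac{\chi k}{3},\qquad
\delta\gamma_\rho=\frac{\chi}{3}\biggl(\frac{\d k}{\d\ln\rho}\biggr)_{T,a},
\end{align}
for an arbitrary function $k(\varphi)$ of weight 1, accompanied by shifts of $c_3$, $c_6$, $c_7$, and $c_8$.
It respects the Ward identity with $\delta h=0$ because $W^I\d_Iy=0$.

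To see that it is invisible, note that $\d_iy=X_i$ and $V=\theta$ at constant $a$.
Then $\delta S_I=\d_Iy\,\d_i(kX_i)$ up to a multiple of $X_iX_i$.
From $\Gamma^\G=-S_\ell/S_e$ and Eq.~(\ref{eq:chi}) we obtain $\delta\Gamma^\G=-T\chi\,\d_i(kX_i)$ to the same accuracy.
This cancels against the change of $3\varpi$, apart from a multiple of $X_iX_i$ that is removed by $c_6$.
The traceless stress changes by $TkX_{\langle i}X_{j\rangle}$, which is removed by $c_3$, and the trace follows from Eq.~(\ref{eq:trace}).
The heat flux changes by $Tk[\D X_i+\d_i(\chi V)/3]$ plus a multiple of $VX_i$.
By Eq.~(\ref{eq:DX}) the bracket equals $-\sigma_{ij}X_j$, so that this change is removed by $c_7$ and $c_8$.

When $a$ varies in space, however, Eq.~(\ref{eq:deform}) changes the stress of an isothermal fluid at rest by $4Tk\,\d_{\langle i}\ell\,\d_{j\rangle}\ell$ in its traceless part.
Its meaning is seen from the grand potential for $A_\mu=0$,
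\begin{align}\label{eq:K}
\int d\x\,\Bigl[-p+\frac K2(\nabla a^{-1})^2\Bigr],\qquad
K=Ta^2G_{IJ}\biggl(\frac{\d\varphi^I}{\d\ell}\biggr)_{T,\mu}\biggl(\frac{\d\varphi^J}{\d\ell}\biggr)_{T,\mu},
\end{align}
which follows by evaluating Eq.~(\ref{eq:s}) on the local-density profile.
Since $\delta K=4Ta^2k$, we may label the third function by the stiffness $K$.

\subsection{Absence of further functions}
Here we use two more properties of the normal gas.
First, the zeros of $\chi$, which are those of the thermal expansion coefficient, are exceptional, so that relations derived for $\chi\neq0$ extend by continuity.
Second, the gas can be diluted to the vacuum at fixed $T$ and $a$.
The vacuum carries no stress, and hence $h\to0$ as $\rho\to0$.

Consider any change that is invisible at constant $a$.
There it modifies the entropy density by
\begin{align}
\delta s=-\tfrac12k_1\d_i\rho\,\d_i\rho-k_2X_i\d_i\rho-\tfrac12k_3X_iX_i-\tfrac14\delta g\,\Omega_{ij}\Omega_{ij},
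\end{align}
and we can set $k_3=0$ by subtracting Eq.~(\ref{eq:deform}).
Take $v_i=0$ and uniform $T$, with $\rho$ and $F_{ij}$ arbitrary, so that the remainders vanish.
Invisibility of the traceless stress requires
\begin{align}
k_1\d_{\langle i}\rho\,\d_{j\rangle}\rho-\delta g\,\Omega_{k\langle i}\Omega_{j\rangle k}-\d_{\langle i}\d_{j\rangle}\delta h=0 .
\end{align}
The coefficient of $\d_{\langle i}\d_{j\rangle}\rho$ gives $(\d\delta h/\d\rho)_{T,a}=0$.
The vacuum condition then gives $\delta h=0$, and thus $k_1=\delta g=0$.
What is left is $\delta S_I=(\d_I\ln T)\,\d_i(k_2\d_i\rho)$ for $I=\rho,e$, which changes the isotropic stress by
\begin{align}
-T[\rho\,\delta S_\rho+(e+p)\delta S_e]=-\frac{T\chi}{3}\d_i(k_2\d_i\rho).
\end{align}
Hence $k_2=0$, and the heat flux gives $\delta b=0$.
By Eq.~(\ref{eq:ward}), the entire local Gibbs part is unchanged.

We now allow arbitrary flows at constant $a$.
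The structures in $\pi_{ij}$ and $\varpi$ that do not contain $\d_i\ell$ remain independent, and so none of their coefficients can change.
In $j_i$, only the terms with $r_3$, $o_2$, $c_7$, and $c_8$ are then left.
They are independent as well, because $\D X_i$ alone among them contains $\chi\,\d_i\theta$.
This leaves $\alpha_a$ and $\gamma_a$.

We conclude that \emph{the constitutive relations at constant scattering length determine 22 of the 25 functions, and that a general $a(t,\x)$ requires exactly three more, namely $K$, $\alpha_a$, and $\gamma_a$.}
None of the three needs to appear in $\Phi$, which contains neither $G_{IJ}$ nor $Y_i$ nor $Z_i$.
The stiffness is still computable from equilibrium correlations of density, energy, and stress at constant $a$ through Eq.~(\ref{eq:ward}).
As a check on the counting, at constant $a$ we have five hydrostatic functions ($k_1$, $k_2$, $h$, $g$, and $b$ in the notation above) and 20 force-dependent structures before reciprocity is imposed.
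These are the numbers found by a different method in Ref.~\cite{BBJ}, and reciprocity removes three of the 20.

\section{Conclusion}\label{sec:conclusion}
We have extended the hydrodynamics of Ref.~\cite{FN} to second order in derivatives for the normal spin-balanced gas.
The modified strain rate remains the force conjugate to the contact at all orders, but it no longer accounts for the whole effect of $a(t,\x)$.
A gradient of the scattering length costs free energy through $K$ and couples heat flow to shear and compression through $\alpha_a$ and $\gamma_a$.
All three are found to be nonzero in Appendix~\ref{sec:appendix}.
Spatial variation is necessary for them to matter.
If $a$ depends on time alone, Eq.~(\ref{eq:map}) with $\lambda\propto a(t)$ makes it constant, so that no new coefficient arises at any order, in line with known scaling arguments~\cite{Werner,Maki}.

For a uniform gas at rest, our results improve the contact and entropy formulas of Ref.~\cite{FN} by one order:
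\begin{subequations}\label{eq:uniform}
\begin{align}
\C-\C_{\rm eq}&=12\pi ma\Bigl[-\zeta V+T\Bigl(r_2\dot V+\frac{\dot r_2}{2}V+c_4V^2\Bigr)\Bigr]+O(\d_t^3),\\
T\frac{d}{dt}\Bigl(s_0+\frac{r_2}{2}V^2\Bigr)&=\zeta V^2-Tc_4V^3+O(\d_t^4),
\end{align}
\end{subequations}
where $V=-3\dot a/a$ and $\C_{\rm eq}=4\pi ma\Gamma_0$.
Only the scalars $V$, $\dot V$, and $V^2$ enter here.
Under the same locality hypothesis, Eq.~(\ref{eq:uniform}) therefore also holds in a uniform superfluid without counterflow, with $\zeta_2$ in place of $\zeta$.

Near unitarity the nonlinear coefficient is fixed.
Let $\xi=1/a$, and suppose that the constitutive relation for $\C$ is smooth at $\xi=0$, as the Hamiltonian is.
The terms in $\dot\xi$ and $\ddot\xi$ require $\zeta=\xi^2\bar\zeta$ and $r_2=\xi^2\bar r$ with smooth $\bar\zeta$ and $\bar r$.
Since $V=3\dot\xi/\xi$, we have $r_2\dot V+\dot r_2V/2=3\xi(\bar r\ddot\xi+\dot{\bar r}\dot\xi/2)$, and the term in $\dot\xi^2$ then requires $c_4=O(\xi^3)$.
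With the relaxation time $\tau=Tr_2/\zeta$, it follows that
\begin{align}\label{eq:resonance}
\varpi=-3\bar\zeta\,\xi\bigl[\dot\xi-\tau\ddot\xi+O(\dot\xi^2)\bigr],
\end{align}
where the coefficient of the last term stays finite at resonance.
The equation $\tau\dot\varpi+\varpi=-\zeta V$ with the instantaneous $\zeta$~\cite{FujiiEnss,ConstantKn} gives instead $\varpi=-3\bar\zeta(\xi\dot\xi-\tau\xi\ddot\xi-\tau\dot\xi^2)$ at this order.
The two agree for small oscillations about a nonzero $\xi$, the linear regime of Ref.~\cite{Mazeliauskas}.
The extra term, however, would make the contact diverge as $\dot\xi^2/\xi$ when a ramp crosses the resonance.
For $a\propto e^{Ht}$ close to unitarity, Eq.~(\ref{eq:resonance}) predicts $\varpi/(-\zeta V)=1+H\tau+\cdots$, whereas the result of Ref.~\cite{ConstantKn} expands to $1+2H\tau+\cdots$.
A relaxation equation consistent with Eq.~(\ref{eq:resonance}) is obtained by relaxing $\C-\C_{\rm eq}$ in place of $\varpi$.

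Our analysis has three limitations.
We have not classified inhomogeneous superfluids or spin-imbalanced gases.
The count refers to the constraints imposed here, and a particular approximation may relate coefficients that they leave free.
Finally, like the second-order theories cited above, ours omits hydrodynamic fluctuations.
Their long-time tails are nonanalytic in frequency and exceed the second-order terms for sufficiently slow drives~\cite{Martinez}, where they must be added separately.

\appendix
\section{Microscopic evaluation at high temperature}\label{sec:appendix}
We consider two spin components at small fugacity $z$ and write $\lambda_T=\sqrt{2\pi/mT}$ and $x=\xi/\sqrt{mT}$.

\subsection{Stiffness}
At order $z^2$, the $a$-dependent part of the grand potential is $-Tz^2Z_2$, where $Z_2$ is the partition function of two atoms with opposite spins.
Their reduced $s$-wave function obeys $\d_r\phi=-\xi(\bm R)\phi$ at $r=0$, with $\bm R$ the center of mass.
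A small change of $\xi$ thus acts as the perturbation $-\delta\xi(\bm R)\delta(r)/m$.
Let $w(t)$ be the imaginary-time propagator of the relative motion from $r=0$ to $r=0$.
Its Laplace transform is $m/(\sqrt{mE}-\xi)$.
Second-order perturbation theory, with free propagation of the center of mass, gives the grand potential
\begin{align}
-\frac{\sqrt2\,z^2}{m^2\lambda_T^3}\int d\bm R\;\delta\xi\int_0^\beta dt\,w(t)w(\beta-t)
\exp\biggl[\frac{t(\beta-t)}{4m\beta}\nabla^2\biggr]\delta\xi .
\end{align}
Comparison with Eq.~(\ref{eq:K}) yields
\begin{align}
K=\frac{z^2}{\sqrt2\,m^3\beta\lambda_T^3}\int_0^\beta dt\;t\,w(t)\,(\beta-t)\,w(\beta-t).
\end{align}
The integral is a convolution with Laplace transform $m^3/[4E(\sqrt{mE}-\xi)^4]$.
Inverting it term by term in $\xi$, we obtain
\begin{align}\label{eq:Kvirial}
K=\frac{\sqrt2\,z^2}{8m^2T\lambda_T^3}\sum_{n=0}^\infty\binom{n+3}{3}\frac{x^n}{(n/2+2)!}
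=\frac{\sqrt2\,z^2}{48m^2T\lambda_T^3}\,\frac{d^3}{dx^3}\,\frac{e^{x^2}(1+\mathrm{erf}\,x)-1}{x},
\end{align}
which is exact at order $z^2$ for every $a$.
At unitarity it equals $\sqrt2z^2/(16m^2T\lambda_T^3)$.
For $x\to+\infty$ it tends to $n_dx^2/(6m^2T)$ with the dimer density $n_d=2^{3/2}z^2e^{x^2}/\lambda_T^3$.
This agrees with the Wigner--Kirkwood correction $n_d(\nabla E_b)^2/(48mT^2)$ for dimers of binding energy $E_b=\xi^2(\bm R)/m$.

\subsection{Cross coefficients}
For $\xi\le0$ there are no dimers, and the leading order in $z$ is described by the Boltzmann equation with the local cross section $4\pi/(\xi^2+k^2)$, where $k$ now denotes the relative momentum.
We solve it in the lowest Sonine approximation~\cite{Chapman}, so that the numerical factors in this subsection are approximate.
Let $\bm c$ be the atomic velocity, $\varepsilon=mc^2/2T$, and $L(\varepsilon)=\varepsilon^2/2-5\varepsilon/2+15/8$.
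In this approximation, $c_{\langle i}c_{j\rangle}$ relaxes in the time $\tau_\eta=m\eta/\rho T$, while $(\varepsilon-5/2)c_i$ and $L(\varepsilon)$ both relax in $\tau_\kappa=3\tau_\eta/2$.
The viscosity is~\cite{Bruun}
\begin{align}
\eta=\frac{15(mT)^{3/2}}{32\sqrt\pi\,I_1},\qquad I_1=\frac12\int_0^\infty dt\,\frac{t^3e^{-t}}{t+x^2}.
\end{align}

Take a uniform density and a static $a(\x)$, and work to linear order in $X_i$.
The first-order relative deviation from the Maxwellian is $\phi_1=-\tau_\kappa(\varepsilon-5/2)c_iX_i$.
The even part of the second-order deviation is driven by $-c_i\d_i\phi_1$ with the collision invariants projected out, and hence
\begin{align}
\phi_2=\tau_\eta(\varepsilon-\tfrac52)c_{\langle i}c_{j\rangle}\d_i(\tau_\kappa X_j)
+\frac{4T}{3m}\tau_\kappa L(\varepsilon)\,\d_i(\tau_\kappa X_i)
\end{align}
as far as the stress and the contact are concerned.
The first term gives $\pi_{ij}=(3\eta/\rho)\,\d_{\langle i}(\eta X_{j\rangle})$.

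The contact of a dilute gas is the pair average $\C=(2\pi\rho/m)^2\langle(\xi^2+k^2)^{-1}\rangle$, which reproduces the virial result $16\pi z^2/\lambda_T^4$ at unitarity~\cite{Yu}.
Averaging $L(\varepsilon)$ over the center-of-mass velocity of a pair gives $L(t)/4$ with $t=k^2/mT$.
Using $t^{1/2}e^{-t}L(t)=\frac12\d_t^2(t^{5/2}e^{-t})$ and integrating by parts twice, we find
\begin{align}\label{eq:dC}
\delta\C=\frac{6\pi^2I_2\,\eta}{m^2T^2}\,\d_i(\eta X_i),\qquad
I_2=\frac{2}{\sqrt\pi}\int_0^\infty dt\,\frac{t^{5/2}e^{-t}}{(t+x^2)^3}.
\end{align}
The local Gibbs corrections are of higher order in $z$.
With $\varpi=\delta\C/12\pi ma$, comparison with Eq.~(\ref{eq:remainder}) then gives
\begin{align}
T\alpha=\frac{3\eta^2}{\rho},\qquad T\gamma=\frac{\pi I_2\,\eta^2}{2m^3T^2a},\qquad
\frac{\alpha_a}{\alpha}=\frac{\gamma_a}{\gamma}=\frac{\d\ln\eta}{\d\ell}=\frac{d\ln I_1}{d\ln|x|}.
\end{align}
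The first is the classical Burnett coefficient~\cite{Chapman}.
The last ratio behaves as $-x^2$ near unitarity, tends to $-2$ at weak coupling, and is negative in between.
At unitarity $I_1=1$ and $I_2=2$, so that Eq.~(\ref{eq:dC}) becomes $\delta\C=(675\pi/256)\,m\nabla^2T$.
The contact thus responds to a temperature modulation, independently of the density, even where the bulk viscosity vanishes.

\subsection{Check of the Ward identity}
The ideal Boltzmann gas, for which $G_{\ell J}=0$, provides an independent test of Eq.~(\ref{eq:ward}).
In units $m=T=\rho=1$, the static correlation matrix of $(\rho,e)$ at wave vector $\bm q$ is
\begin{align}
\int\!\frac{d\bm p\;e^{-p^2/2-q^2/8}}{(2\pi)^{3/2}}\,\frac{\sinh(\bm p\cdot\bm q/2)}{\bm p\cdot\bm q/2}\,o^Io^J
=\begin{pmatrix}1&3/2\\3/2&15/4\end{pmatrix}-\frac{q^2}{12}\begin{pmatrix}1&5/2\\5/2&23/4\end{pmatrix}+O(q^4),
\end{align}
with vertices $o^\rho=1$ and $o^e=(p^2-q^2/4)/2$.
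The $q^2$ coefficient of its inverse is $G_{IJ}$, which gives $3\rho G_{\rho J}+5eG_{eJ}=(1/12,\,2/9)$.
The same integral with the stress vertex $p_ip_j-q_iq_j/4$ gives $P_{\langle ij\rangle}=\d_{\langle i}\d_{j\rangle}\rho/6$ at uniform temperature.
Hence $h=-\beta\rho/6=-\rho^2/4e$, and $2\d_Jh+3\delta_J^\rho/4=(1/12,\,2/9)$, as required.

\end{document}
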